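\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\std}{S_{\mathrm{std}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\ev}{ev}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{Dead ends in lamplighter groups over one-ended groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-trivial finite group, and let $B$ be a finitely generated one-ended group which is either non-amenable or virtually nilpotent. We prove that $A\wr B$ has dead ends of arbitrarily large depth with respect to every standard generating set. This was known when $B$ is abelian, and for general $B$ only with respect to a suitably chosen standard generating set \cite{Silva}. The hypothesis on the number of ends cannot be dropped.
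\end{abstract}

\maketitle

\section{Introduction}

The word length of an infinite group can have local maxima. Given a group $G$ with a finite symmetric generating set $S$, an element $g$ is a \emph{dead end of depth at least $r$} if no element within distance $r$ of $g$ is longer than $g$. The pair $(G,S)$ has \emph{unbounded depth} if such elements exist for every $r$, and \emph{uniformly bounded depth} otherwise.

Cleary and Taback \cite{CT} found the first infinite groups of unbounded depth, among them $\mathbb Z/2\mathbb Z\wr\mathbb Z$. The property depends on the generating set \cite{RW}. For a wreath product $A\wr B$, the natural choices are the \emph{standard} generating sets $\std=S_A\cup S_B$, where $S_A$ generates $A$ and $S_B$ generates $B$.

Assuming that $(A,S_A)$ has unbounded depth, Silva \cite[Theorem A]{Silva} proved that every finitely generated group $B$ has \emph{some} generating set $S_B$ for which $(A\wr B,\std)$ has unbounded depth. He also showed that \emph{every} $S_B$ works when $B$ is abelian, and that this fails for $B=\mathbb Z/8\mathbb Z*\mathbb Z/2\mathbb Z$. We know of no earlier result covering all generating sets of a non-abelian one-ended group $B$.

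\subsection{Main results}

Throughout, $A$ is a non-trivial group and $(A,S_A)$ has unbounded depth. Any non-trivial finite group qualifies. We replace ``some'' by ``every'' for two large classes of base groups.

\begin{thmx}[$=$ Theorem \ref{thm:nonam}]\label{thmA}
Let $B$ be a finitely generated, one-ended, non-amenable group. Then $(A\wr B,S_A\cup S_B)$ has unbounded depth for every finite generating set $S_B$ of $B$.
\end{thmx}

This applies to all one-ended hyperbolic groups, to $F_2\times\mathbb Z$ and to $\mathrm{SL}_3(\mathbb Z)$, and it requires no finite presentation. Combined with Stallings' theorem on ends, it explains the form of Silva's counterexamples: if $B$ is non-amenable and some choice of $S_B$ gives uniformly bounded depth, then $B$ splits over a finite subgroup.

Our second result extends the abelian case in rank at least $2$.

\begin{thmx}[$=$ Theorem \ref{thm:nilp}]\label{thmB}
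The same conclusion holds if $B$ is finitely generated, one-ended and virtually nilpotent.
\end{thmx}

We do not settle the remaining amenable groups; see Question \ref{q}.

\subsection{Background and ideas of the proofs}

Word length in $A\wr B$ is governed by the Traveling Salesperson Problem in the Cayley graph of $B$ \cite{Parry}. The positive results of \cite{Silva} quoted above come from large finite sets with almost Hamiltonian paths to any prescribed endpoint. For an arbitrary generating set, finding such paths is a problem akin to Lov\'asz's conjecture. Our proofs never estimate the cost of visiting a ball. They only compare walks with different endpoints.

Suppose that the depth is uniformly bounded, and let $F\supseteq K$ be finite sets containing a large ball. Starting from a closed walk through $F$, we can push both endpoints to the boundary of $K$ while the optimal length grows linearly (Lemma \ref{lem:push}). This is the mechanism behind the Fuzz Lemma used in \cite{Warshall,Silva}. We then design $F\setminus K$ so that such growth is impossible.

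For nilpotent groups, $F\setminus K$ is a large supply of disjoint paths. After each push we delete two of them, and the excess of the optimal length over $|F|$ increases. Eventually it exceeds an upper bound.

For non-amenable groups the boundary of $K$ is too large for this. Instead we lead a \emph{wire} from each part of the boundary to a distant set, called a \emph{conductor}. Along wires and across the conductor, an endpoint can be moved at little cost. A parity constraint forces a closed walk to make one extra trip between $K$ and the conductor, and we tune the wires so that all are about equally good for this trip. Wherever the endpoints are pushed, one of them can use the extra trip, which cancels the gain.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:nilp} proves Theorem \ref{thmB}. Wires and conductors are built in Section \ref{sec:wires}, and Theorem \ref{thmA} is proved in Section \ref{sec:nonam}.

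\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}

We fix a one-ended group $B$ with a finite symmetric generating set $S_B$, Cayley graph $\Gamma$ and word metric $d$. We write $|v|=d(e,v)$ and $N_t(X)=\{v: d(v,X)\le t\}$. Put $V(t)=|N_t(e)|$ and $\Delta=|S_B|+1$, so that $V(t)\le\Delta^t$. The set $\partial K$ consists of the vertices of $K$ with a neighbor outside $K$.

Walks may repeat vertices, paths may not, and lengths count edges. A set is \emph{$C$-connected} if any two of its points are joined within it by steps of size at most $C$. A \emph{line} is a bi-infinite geodesic. Every vertex $v$ lies on a line, and by the triangle inequality:
\begin{equation}\label{eq:half}
\text{if $d(v,x)>2t$, then one of the two halves of a line through $v$ avoids $N_t(x)$.}
\end{equation}

If $B$ is non-amenable, there is $c>0$ with $V(t+1)\ge(1+c)V(t)$ for all $t$. Moreover, by Kesten's theorem \cite{Kesten}, the operator $\mathcal P$ of the simple random walk on $\ell^2(B)$ has norm $\lambda<1$. In particular $\mathcal P^t(x,y)\le\lambda^t$.

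\subsection{Walks and networks}

For a finite set $F\subseteq B$, let $\TS(x,y,F)$ be the least length of a walk from $x$ to $y$ that visits all of $F$. It is symmetric and $1$-Lipschitz in $x$ and $y$. For $x\in F$, the number $\TS(F)=\TS(x,x,F)$ does not depend on $x$.

A \emph{network} $W$ is a finite multigraph with vertices in $B$, in which an edge $xy$ has length $d(x,y)$. Its total length is $\len W$, and its \emph{odd set} $\odd W$ is the set of vertices of odd degree. A set $E$ \emph{anchors} $W$ if it contains $\odd W$ and meets every component. We use the following elementary facts freely.
\begin{enumerate}
\item A connected network containing $F\cup\{x,y\}$ with odd set $\{x\}\triangle\{y\}$ has length at least $\TS(x,y,F)$.
\item A network anchored by $E$ decomposes into at most $|E|$ walks.
\item If $j$ components meet a $C$-connected set of vertices of $W$, they can be merged by adding doubled edges of total length at most $2C(j-1)$.
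\item Every even set of vertices of a tree is the odd set of a subforest.
\end{enumerate}

\subsection{Wreath products and dead ends}

For $(f,y)\in A\wr B=\bigoplus_BA\rtimes B$, we have \cite{Parry}
\begin{equation}\label{eq:parry}
\|(f,y)\|_{\std}=\sum_{v}\|f(v)\|_{S_A}+\TS(e,y,\operatorname{supp}f).
\end{equation}
The next lemma is our only use of the wreath product.

\begin{lemma}\label{lem:push}
Suppose that $(A\wr B,\std)$ has no dead end of depth at least $r\ge1$. Let $n\ge2r^2$, and let $N_n(e)\subseteq K\subseteq F$ be finite. Then there are $z,z'\in\partial K$ with
\[
\TS(z,z',F)\ge\TS(F)+\frac{|z|+|z'|}{2r}.
\]
\end{lemma}

\begin{proof}
We claim that if $N_r(y)\subseteq F$ and $x\in B$, then $\TS(x,y',F)>\TS(x,y,F)$ for some $y'\in N_r(y)$. By translation, assume that $x=e$. Let $a\ne e_A$ be a dead end of depth at least $r$ in $A$, and let $f$ equal $a$ on $F$ and $e_A$ elsewhere. Multiplying $(f,y)$ by at most $r$ generators enlarges neither the support nor the sum in \eqref{eq:parry}. If the claim failed, $(f,y)$ would therefore have depth at least $r$.

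Start with $x=y=e$. Apply the claim to move $y$ as long as $N_r(y)\subseteq K$, and then do the same with $x$. The process stops, since $K$ is finite. At the end, $x$ and $y$ are within $r-1$ of points $z,z'\in\partial K$, and at least $(|z|+|z'|)/r-2$ moves have been made. Hence $\TS(z,z',F)\ge\TS(F)+(|z|+|z'|)/r-2r$. This suffices because $|z|,|z'|\ge2r^2$.
\end{proof}

\section{Lamplighters over nilpotent groups}\label{sec:nilp}

In this section $B$ is virtually nilpotent and one-ended. By \cite{Bass}, $V(t)\asymp t^D$ for an integer $D\ge2$. The first lemma uses the counting argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lemma}\label{lem:sep}
There is $c_0>0$ with the following property. Let $\gamma$ be a path from $p$ to $o$, and let $\rho\ge1$ be an integer. If $X$ meets every path from $N_\rho(p)$ to $N_\rho(o)$ in $N_{2\rho}(\gamma)$, then $|X|\ge c_0\rho^{D-1}$.
\end{lemma}

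\begin{proof}
We may assume that $|X|\le V(\rho)/2$. Let $Y$ be the set of vertices reachable from $N_\rho(p)\setminus X$ in $N_{2\rho}(\gamma)\setminus X$. It contains at least half of $N_\rho(p)$ and misses $N_\rho(o)$. So for some adjacent $q,q'\in\gamma$, there are at least $V(\rho)^2/4$ pairs $(v,w)$ with $v\in N_\rho(q)\cap Y$ and $w\in N_\rho(q')\setminus Y$.

Fix a geodesic word for each element of $N_{2\rho+1}(e)$, and join $v$ to $w$ by the word for $v^{-1}w$. This path stays in $N_{2\rho}(\gamma)$, so it meets $X$. A given vertex lies on at most $(2\rho+2)V(2\rho+1)$ of these paths, and the bound follows.
\end{proof}

\begin{thm}\label{thm:nilp}
If $B$ is one-ended and virtually nilpotent, then $(A\wr B,\std)$ has unbounded depth.
\end{thm}

\begin{proof}
Suppose not, and let $r$ be as in Lemma \ref{lem:push}. Let $\rho$ be a large integer and $n=15r\rho$. Implied constants do not depend on $\rho$.

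Let $\Omega$ be the infinite component of $\Gamma\setminus N_{2n}(e)$. By \eqref{eq:half}, its complement lies in $N_{4n}(e)$. By the pigeonhole principle there is an integer $t\in[2\rho,3\rho)$ for which $K=\{v:d(v,\Omega)>t\}$ satisfies $|\partial K|=O(\rho^{D-1})$. Note that $N_n(e)\subseteq K$. Let $Q$ be a maximal $(2\rho+1)$-separated subset of $\Omega\cap N_{5n}(e)$, so that $|Q|=O(1)$, and fix $o\in Q$.

Put $M=\lfloor c_0\rho^{D-1}/|Q|\rfloor$. There is a family $\mathcal R_0$ of disjoint paths in $\Gamma\setminus K$ which contains, for each $p\in Q$, $M$ paths from $N_\rho(p)$ to $N_\rho(o)$. To see this, add for each $p$ a set of $M$ sources adjacent to all of $N_\rho(p)$. A set of fewer than $M|Q|$ vertices misses some source, and by Lemma \ref{lem:sep} it does not separate this source from $N_\rho(o)$. So Menger's theorem applies.

For $\mathcal R\subseteq\mathcal R_0$, put $F_{\mathcal R}=K\cup\bigcup\mathcal R$ and $\psi(\mathcal R)=\TS(F_{\mathcal R})-|F_{\mathcal R}|$. We claim that
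\begin{equation}\label{eq:psi}
\psi(\mathcal R)\le\psi(\mathcal R_0)+O(\rho^{D-1/2}).
\end{equation}
In an optimal closed walk through $F_{\mathcal R_0}$, keep only the steps with both ends in $K$. They form a network on $K$ anchored by $\partial K$, of length at most $\psi(\mathcal R_0)+|K|$. Add the paths of $\mathcal R$. The result is anchored by a set $E\subseteq N_{6n}(e)$ of size $O(\rho^{D-1})$.

Let $\mu=\lfloor\sqrt\rho\rfloor$. Connecting a maximal $\mu$-separated subset of $N_{6n}(e)$ and attaching $E$ to it gives a tree of length $O(\rho^D\mu^{1-D}+\mu\rho^{D-1})=O(\rho^{D-1/2})$. Adding each edge of this tree once or twice makes our network connected with all degrees even. This proves \eqref{eq:psi}.

Now suppose that $\mathcal R$ contains at least two paths for each $p\in Q$. Lemma \ref{lem:push} gives $z,z'\in\partial K$ with $\TS(z,z',F_{\mathcal R})\ge\TS(F_{\mathcal R})+15\rho$. Choose distinct paths $\pi,\pi'\in\mathcal R$ starting within $6\rho$ of $z$ and $z'$ respectively, and let $\mathcal R'=\mathcal R\setminus\{\pi,\pi'\}$. Follow a closed walk through $F_{\mathcal R'}$ based at $z$, then $\pi$, then $\pi'$ backwards, and finish at $z'$. This shows that
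\[
\TS(z,z',F_{\mathcal R})\le\TS(F_{\mathcal R'})+|F_{\mathcal R}\setminus F_{\mathcal R'}|+14\rho .
\]
Hence $\psi(\mathcal R')\ge\psi(\mathcal R)+\rho$. Starting from $\mathcal R_0$, we can repeat this $\lfloor M/2\rfloor$ times. The total increase is at least a positive constant times $\rho^D$, which contradicts \eqref{eq:psi}.
\end{proof}

\section{Wires and conductors}\label{sec:wires}

\subsection{Wires}

In this subsection $B$ is any one-ended group, and implied constants depend only on $\Gamma$. We use the following theorem of Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite[Theorem 1]{AHJKW}, proved independently in \cite{GP}. There is an absolute constant $c$ such that, for any vertex sets $X,Y$ of a finite graph, either there are two disjoint non-adjacent $X$--$Y$ paths, or some ball of radius $c$ meets all $X$--$Y$ paths.

\begin{lemma}\label{lem:parallel}
There is an integer $\Lambda\ge1$ such that for every geodesic segment $\gamma$ from $x$ to $y$, the set $N_\Lambda(\gamma)$ contains two disjoint non-adjacent paths from $N_\Lambda(x)$ to $N_\Lambda(y)$.
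\end{lemma}

\begin{proof}
By \eqref{eq:half} and one-endedness, there is $c'>2c$ such that any two vertices at distance $2c+1$ from a vertex $v$ are joined in $N_{c'}(v)\setminus N_c(v)$. Let $\Lambda=2c'$. If $\gamma$ meets $N_c(v)$, reroute it in this way between its first and last points in $N_{2c+1}(v)$. If an end of $\gamma$ lies in $N_{2c}(v)$, use in its place any vertex at distance $2c+1$ from $v$. Thus no ball of radius $c$ separates $N_\Lambda(x)$ from $N_\Lambda(y)$ in $N_\Lambda(\gamma)$, and the cited theorem applies.
\end{proof}

Let $\beta\colon[a,b]\to B$ be a geodesic. The \emph{position} $\pi(x)$ of $x\in N_\Lambda(\beta)$ is the least parameter of a nearest point of $\beta$. Thus $|\pi(x)-\pi(y)|\le d(x,y)+2\Lambda$. An edge $xy$ \emph{jumps over} $s$ if $\pi(x)\le s<\pi(y)$ and $x\ne\beta(s)$. To \emph{straighten} $xy$ is to replace it by the edges $x\beta(\pi(x))$ and $\beta(\pi(y))y$ together with the unit edges of $\beta$ in between. This adds at most $4\Lambda$ to the length.

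\begin{lemma}[Cutting]\label{lem:cut}
A network with vertices in $N_\Lambda(\beta)$ can be modified, adding $O(1)$ to its length, so that no edge jumps over a given $s$. The modification adds only vertices of $\beta$, preserves the odd set, disconnects no two vertices, and creates no jumping edges.
\end{lemma}

\begin{proof}
Delete pairs of parallel edges until all multiplicities are at most $2$, straighten the edges jumping over $s$, and reduce multiplicities again. Only $O(1)$ of the straightened edges have both positions within $4\Lambda$ of $s$. Suppose there are $j$ others. Each of them produces at least $4\Lambda$ of the unit edges between positions $s-4\Lambda$ and $s+4\Lambda$. So the last reduction saves at least $4\Lambda j-16\Lambda$.
\end{proof}

After cutting, the network splits into a left and a right part which share only $\beta(s)$.

Now let $I=[a,a']\cup[b',b]$, where $a\le a'\le b'\le b$. For an even set $J\subseteq N_\Lambda(\beta)$, let $\ev(J)$ be the measure of the set of real $t\in I$ such that $J$ has an even number of points at positions less than $t$.

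\begin{lemma}[Wires]\label{lem:wire}
There is a constant $C_0$ such that for all $\beta$ and $I$ there is a $C_0$-connected set $P\subseteq N_\Lambda(\beta)$ with the following properties. Its points with position in $I$ are exactly the points $\beta(t)$ with $t\in I$. Moreover, with $\Theta=\TS(\beta(a),\beta(b),P)$:
\begin{enumerate}
\item[(i)] If a network $W$ contains $P$, has its vertices in $P\cup\beta$ and is anchored by $E$, then $\len W\ge\Theta+\ev(\odd W)-C_0|E|$.
\item[(ii)] If $J\subseteq E\subseteq\beta$ and $|J|$ is even, then some connected network containing $P\cup E$ has odd set $J$ and length at most $\Theta+\ev(J)+C_0(|E|+1)$.
\end{enumerate}
\end{lemma}

We call $P$ a \emph{wire} with \emph{plain part} $I$ and \emph{value} $\Theta$.

\begin{proof}
Fix two paths along $\beta$ as in Lemma \ref{lem:parallel}. We will take $P=\bigcup_tP_t$, where $P_t$ is either $\{\beta(t)\}$ (and $t$ is \emph{single}) or the set of vertices of the two paths with position $t$ (and $t$ is \emph{double}). For $s\le t$ put
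\[
P[s,t]=\{\beta(s),\beta(t)\}\cup\bigcup_{s<i\le t}P_i .
\]
Among any $2\Lambda+1$ consecutive sets $P_i$ one is non-empty, so $P$ and all $P[s,t]$ are $O(1)$-connected. Let $c_0(s,t)=\TS(P[s,t])$, $c_1(s,t)=\TS(\beta(s),\beta(t),P[s,t])$ and $\delta=c_0-c_1$. Concatenation and Lemma \ref{lem:cut} give
\begin{equation}\label{eq:add}
c_\nu(s,u)=c_\nu(s,t)+c_\nu(t,u)+O(1)\qquad(s\le t\le u,\ \nu=0,1).
\end{equation}

If all positions in $(s,t]$ are single, then $\delta(s,t)=t-s\ge0$. If all are double, then $\delta(s,t)\le O(1)$. Indeed, we may assume that $t-s>10\Lambda$. The two paths meet these positions in $O(1)$ subpaths, whose ends are within $O(1)$ of $\beta(s)$ or $\beta(t)$. A positive even number of them cross from one side to the other. Joining their ends to $\beta(s)$ or $\beta(t)$ shows that $c_0(s,t)\le|P[s,t]|+O(1)\le c_1(s,t)+O(1)$.

Let all positions in $I$ be single. For $a'<t<b'$ in increasing order, let $t$ be double if $\delta(a',t-1)\ge0$, and single otherwise. By \eqref{eq:add}, the function $\delta(a',\cdot)$ has bounded increments. It rises by at most $O(1)$ along a run of double positions, and falls by at most $O(1)$ along a run of single ones. So it is bounded on $[a',b']$, and \eqref{eq:add} gives
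\begin{equation}\label{eq:delta}
\delta(s,t)=\operatorname{Leb}(I\cap[s,t])+O(1).
\end{equation}

For (ii), divide $[a,b]$ into windows at the positions of $E$. On a window $[s,t]$, use a walk realizing $c_\nu(s,t)$, where $\nu$ is the parity of the number of points of $J$ at positions at most $s$. Then apply \eqref{eq:add} and \eqref{eq:delta}.

For (i), join each $x\in E\setminus\beta$ to $\beta(\pi(x))$, by one edge if $x$ is odd and by two otherwise. Cut at the positions of $E$. The part over a window $[s,t]$ contains $P[s,t]$ and is anchored by $\{\beta(s),\beta(t)\}$. Its odd set is determined by the parity $\nu$ defined above for $J=\odd W$. It has at most two components, so its length is at least $c_\nu(s,t)-O(1)$. Conclude in the same way.
\end{proof}

\subsection{Conductors}

\begin{definition}
A finite set is \emph{$(\Theta,m)$-tight} if any $j\ge1$ walks which together visit it have total length at least $\Theta-mj$.
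\end{definition}

Tightness passes to supersets. By Lemma \ref{lem:wire}(i), a wire of value $\Theta$ is $(\Theta,2C_0)$-tight. A union of $(\Theta_i,m)$-tight sets at mutual distance at least $m$ is $(\sum\Theta_i,m)$-tight, because each passage between two of the sets creates one more subwalk and has length at least $m$.

\begin{proposition}[Conductors]\label{prop:cond}
Let $B$ be one-ended and non-amenable, let $\rho_1,\dots,\rho_p$ be geodesic rays, and let $\zeta>0$. For arbitrarily large $R$ there are a finite set $Y$ and an integer $\Theta$ such that, with $x_i=\rho_i(R)$:
\begin{enumerate}
\item[(a)] $|y|\ge(1-\zeta)R$ for all $y\in Y$, and all $x_i$ lie in one $C_0$-connected subset of $Y$;
\item[(b)] $Y$ is $(\Theta,\zeta R)$-tight;
\item[(c)] every even subset of $\{x_1,\dots,x_p\}$ is the odd set of a connected network containing $Y$, of length at most $\Theta+\zeta R$.
\end{enumerate}
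\end{proposition}

Say that $\Gamma$ has \emph{short detours} if there is an integer $L\ge2$ such that, for all large integers $\sigma$, any two vertices of length $L\sigma$ are joined by a walk of length at most $1000L\sigma$ avoiding $N_\sigma(e)$. This is a form of linear divergence, as studied in \cite{DMS}. We prove the proposition separately in the two cases.

\subsection{Conductors when there are short detours}

Here implied constants may depend on the rays, but not on $R$. Follow the rays to length $2LR$, and use detours with $\sigma=2R$, replaced by broken geodesics with pieces of length at most $R$. This joins $x_1$ to each $x_i$ by $O(1)$ geodesic segments, all of whose points have length at least $R-O(1)$.

Let $m=2\Lambda+2C_0$. Begin with the degenerate segment $\{x_1\}$, and process the segments in order along each route. From each one, keep only the part after its last point within $m$ of the segments already kept. The segments kept are more than $m$ apart, each new one starts at distance $m+1$ from an earlier one, and each $x_i$ is within $m$ of one of them.

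Put a wire on each segment, with plain part reduced to the two endpoints. Let $\Theta$ be the sum of their values. Let $Y$ be their union together with $O(1)$ paths of length $O(1)$, chosen so that (a) holds. Then $Y$ is $(\Theta,2C_0)$-tight.

The segments and the points $x_i$ are linked in the pattern of a tree by $O(1)$ edges of length $O(1)$. To prove (c), use each link once or twice as parity dictates, apply Lemma \ref{lem:wire}(ii) on each segment, and attach the short paths by doubled edges. The total length is at most $\Theta+O(1)$. \qed

\subsection{Conductors when there are no short detours}

The routes between the $x_i$ may now be extremely long, so errors cannot be allowed to accumulate along them. The conductor will consist of a cycle $Z$ and of isolated points called \emph{beads}. Inserting a bead into $Z$ will cost exactly as much as stepping from one bead to the next.

Put $q=(4\Lambda+2)(2p+2)$, and fix an integer $L_1$ which is large in terms of $\Gamma$, $p$ and $\zeta$. We use the scales $\sigma$, $R=L_1\sigma$ and $\ell=1000R$, with $\sigma$ large.

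\medskip\noindent\textbf{Step 1: separated directions.}
\emph{For arbitrarily large $\sigma$ there are geodesics $\gamma_1,\dots,\gamma_q$ of length $\ell$ from $e$ such that, for $i\ne j$, every walk of length at most $100\ell$ from $\gamma_j(\ell)$ to $\gamma_i(\ell)$ meets $N_\sigma(e)$.}

Spheres grow exponentially. So there is $k_0\ge3$ such that for every $\sigma_0\ge1$, the sphere of radius $(k_0-1)\sigma_0$ contains points $w_1,\dots,w_q$ which are more than $4\sigma_0$ apart. Put $\sigma=k_0\sigma_0$. Since there are no short detours, for arbitrarily large $\sigma_0$ there are $g,g'$ of length $\ell$ such that every walk of length at most $1000\ell$ between them meets $N_{\sigma_0}(e)$. Hence there is $y_i\in\{w_ig,w_ig'\}$ such that every walk of length at most $500\ell$ from $e$ to $y_i$ meets $N_{\sigma_0}(w_i)$.

It follows that the point at distance $t$ from $w_i$ on a geodesic $[w_i,y_i]$ has length at least $|w_i|+t-2\sigma_0$. In particular $\ell\le|y_i|\le\ell+\sigma$. For $j\ne i$, the walk $[e,w_j]\cup[w_j,y_j]$ avoids $N_{\sigma_0}(w_i)$, because any of its points whose length is within $\sigma_0$ of $|w_j|$ lies within $3\sigma_0$ of $w_j$. So every walk of length at most $400\ell$ from $y_j$ to $y_i$ meets $N_{\sigma_0}(w_i)\subseteq N_\sigma(e)$. Take for $\gamma_i$ the initial segment of length $\ell$ of $[e,y_i]$.

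\medskip\noindent\textbf{Step 2: hairpins.}
Let $\gamma_{ij}$ be the translate of $\gamma_j$ which starts at $\gamma_i(10\sigma)$. Let $s_{ij}\ge40\sigma$ be the last time at which $|\gamma_{ij}(s)|=50\sigma$. Apply Lemma \ref{lem:parallel} to $\gamma_{ij}[s_{ij},\ell]$, and join the initial points of the two paths inside $N_\Lambda(\gamma_{ij}(s_{ij}))$. Let $\alpha_{ij}$ be a shortest path between their terminal points in the subgraph induced on the union.

Then $\alpha_{ij}$ is an induced path in $N_\Lambda(\gamma_{ij}[s_{ij},\ell])$. Its ends lie in $N_\Lambda(\gamma_{ij}(\ell))$, and $|d(e,\alpha_{ij})-50\sigma|\le\Lambda$. The \emph{insertion cost}
\[
\iota_{ij}=\min\{|b|+|b'|-1: bb'\text{ is an edge of }\alpha_{ij}\}
\]
therefore takes at most $4\Lambda+2$ values. By the pigeonhole principle, there are an integer $m\in[99\sigma,101\sigma]$ and two indices $i$, called \emph{good}, for each of which $\iota_{ij}=m$ for at least $2p+2$ indices $j$.

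\medskip\noindent\textbf{Step 3: beads.}
Let $D=\{v:|v|<R-\max_i|\rho_i(0)|\}$ and $\Omega=\Gamma\setminus D$. All $x_i$ lie in the infinite component of $\Omega$. Join $x_1$ to each $x_i$ by a shortest path in $\Omega$, and let $\Sigma$ be the union of these $p$ paths. Choose a set of beads $U\subseteq\Sigma$ by starting with $x_1$ and adding, as long as possible, a point at distance exactly $m$ from the set chosen so far. Then $U$ is $m$-separated and $\Sigma\subseteq N_m(U)$. The \emph{bead graph}, which joins beads at distance exactly $m$, is connected.

Fix $u\in U$. For some good $i$, the point $o=u\gamma_i(10\sigma)$ satisfies $N_{5\sigma}(o)\subseteq\Omega$. This is clear if $|u|>2R$. Otherwise, Step 1 shows that for one of the two good indices a geodesic $[e,o]$ meets $N_\sigma(u)$, so that $|o|\ge|u|+8\sigma$.

Say that a vertex \emph{sees} $j$ if a walk of length at most $10\ell$ avoiding $N_\sigma(o)$ joins it to $o\gamma_j(\ell)$. By Step 1, at most one index is seen from $D$. For all other indices, these walks and the geodesic $o\gamma_j$ lie in $\Omega$.

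Suppose that vertices $v_1,v_2,v_3\notin N_{2\sigma}(o)$ lie in this order on one of our $p$ paths and see three different such indices. The distance from $v_1$ to $v_3$ in $\Omega$ is at most $22\ell$. So by Step 1 the path meets $N_\sigma(o)$ between $v_1$ and $v_2$, and again between $v_2$ and $v_3$. Since it is a shortest path in $\Omega$, this forces $v_2\in N_{2\sigma}(o)$, a contradiction.

Hence at most $2p+1$ indices are seen from $D\cup(\Sigma\setminus N_{2\sigma}(o))$. Choose another index $j$ with $\iota_{ij}=m$, and put $\gamma_u=u\gamma_{ij}$ and $\alpha_u=u\alpha_{ij}$. Let $b_ub_u'$ be an edge of $\alpha_u$ with $d(u,b_u)+d(u,b'_u)-1=m$. We have
\begin{equation}\label{eq:out}
d(w,\gamma_u(s))\ge\min\{d(w,o)+s-4\sigma,\ 9\ell\}\qquad(w\in\Sigma\cup D).
\end{equation}
This is the triangle inequality if $s\le\sigma$ or $d(w,o)\le2\sigma$. Otherwise, a geodesic of length at most $9\ell$ from $w$ to $\gamma_u(s)$ must meet $N_\sigma(o)$.

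For distinct beads $u,u'$ we also have
\begin{equation}\label{eq:apart}
d(\gamma_u(s),\gamma_{u'}(s'))\ge s+s'\qquad(s>\sigma).
\end{equation}
Indeed, we may assume that this distance is at most $3\ell$. Consider the broken geodesic through $u'$, $\gamma_{u'}(0)$, $\gamma_{u'}(s')$, $\gamma_u(s)$ and $\gamma_u(\ell)$, following $\gamma_{u'}$ and $\gamma_u$ on its second and fourth pieces. It meets $N_\sigma(o)$. By \eqref{eq:out} for $u'$, its first two pieces stay at distance at least $m-14\sigma$ from $u$, so the third piece meets $N_\sigma(o)$. The distance is thus at least $s+d(u,\gamma_{u'}(s'))-12\sigma\ge s+s'$.

By \eqref{eq:out}, $\alpha_u$ avoids $D$, and it avoids $N_m(u')$ for $u'\ne u$. Let $Q_u=\alpha_u\cup N_{\ell/2}(\gamma_u(\ell))$. By \eqref{eq:apart},
\begin{equation}\label{eq:private}
d(x,x')\ge\min\{d(x,u),\ell/2\}>0\qquad(x\in Q_u,\ x'\in Q_{u'},\ u\ne u').
\end{equation}

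\medskip\noindent\textbf{Step 4: the cycle.}
\emph{There is a simple cycle $Z\subseteq\Omega$ which contains every edge $b_ub'_u$ and satisfies $Z\cap N_m(u)\subseteq\alpha_u$ for all $u\in U$.}

Let $S=N_m(U)\cup N_{10R}(e)$, and let $\Gamma'$ be the subgraph induced on $(B\setminus S)\cup\bigcup_u\alpha_u$. By \eqref{eq:out}, it contains each $Q_u$. We first find disjoint rays in $\Gamma'$ starting at the $2|U|$ vertices $b_u,b_u'$.

If there are none, then by Menger's theorem and K\"onig's lemma there is a set $X$ with $|X|<2|U|$ such that only a finite set $H$ can be reached from these vertices in $\Gamma'\setminus X$. Let $j\ge1$ be the number of beads with $|X\cap Q_u|\le1$. Form $X_1$ by choosing $\min\{2,|X\cap Q_u|\}$ points of $X$ in each $Q_u$. Then $X_2=X\setminus X_1$ has fewer than $2j$ points.

If $|X\cap Q_u|\le1$, then one end of $\alpha_u$ belongs to $H$. By \eqref{eq:half}, a geodesic of length $\ell/4$ from this end avoids $X$. The ball of radius $\ell/10=100R$ around one of its two endpoints also avoids $X$. So $H$ contains $j$ disjoint balls of radius $100R$, all disjoint from $S\cup X$.

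Let $U^+=U\cup X_1$. We claim that $|U^+\cap N_R(v)|\le21pR$ whenever $|v|>10R$. Indeed, $N_{3R}(v)\subseteq\Omega$, so each of our $p$ shortest paths has at most $7R$ vertices in this ball. By \eqref{eq:private}, if several sets $Q_u$ meet $N_R(v)$, then their beads all lie in $N_{3R}(v)$. The claim follows.

Choose an integer $c_1$ with $\lambda^{c_1}\Delta\le1/2$. Put $s=c_1m$ and $t=c_1(m+s)$. Then $m+s+t\le R$, since $L_1$ is large. Let
\[
H_1=H\setminus\bigl(N_{m+s}(U^+)\cup N_{10R}(e)\bigr),
\]
so that $|H_1|\ge jV(50R)$. A random walk of $t$ steps from a point of $H_1$ hits $N_m(U^+)$, or ends in $N_{m+s}(U^+)$, with probability at most
\[
21pR\,(t\Delta^m\lambda^s+\Delta^{m+s}\lambda^t)\le42pR^22^{-m}\le1/4 .
\]
Otherwise it ends in $H_1$, unless it hits $X_2\cup N_{10R}(e)$. Since $\mathcal P$ is doubly stochastic,
\[
\tfrac14|H_1|\ge\lambda^t|H_1|\ge\langle\mathcal P^t1_{H_1},1_{H_1}\rangle\ge\tfrac34|H_1|-R\bigl(2j+V(10R)\bigr).
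\]
Thus $V(50R)\le6R\,V(10R)$, which is false for large $R$. So the rays exist.

Together with the edges $b_ub_u'$, they form disjoint double rays. Enlarge $S$ to a finite set which meets each double ray in a subpath. All tails lie in the infinite component of its complement. In this component take a shortest path joining two different double rays, and splice them along it, discarding two tails. This reduces the number of double rays and changes nothing in $S$. Repeat until one is left, and join its two tails in the same way. This gives $Z$.

\medskip\noindent\textbf{Step 5: conclusion.}
Let $\Theta=|Z|+m|U|$. Let $Y$ consist of $U$, $Z$, and geodesics of length at most $2m$ from the $x_i$ to $Z$. Then (a) holds.

For (b) we exhibit a dual solution of the $2$-matching relaxation of the Traveling Salesperson Problem, a classical source of lower bounds. Give each bead the weight $\mu(u)=m/2$. For $v\in Z$, put $\mu(v)=d(v,u)-m/2$ if $d(v,u)\le m/2+1$ for some bead $u$, and $\mu(v)=1/2$ otherwise. In the first case $v\in\alpha_u$, so $u$ is unique.

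By the definition of the insertion cost, $\mu(v)\in\{0,\frac12,1\}$ on $Z$, and $\mu(v)+\mu(v')\ge1$ for every edge $vv'$ of $Z$. All other pairs of distinct points of $U\cup Z$ satisfy $\mu(v)+\mu(v')\le d(v,v')$. For two points of $Z$ this uses that $\alpha_u$ is induced, so that a vertex of weight $1$ has only two neighbors in $Z$.

Given $j$ walks visiting $U\cup Z$, shortcut them to at most $j$ sequences which partition $U\cup Z$. Summing over consecutive pairs, their total length is at least
\[
2\sum_{v\in U\cup Z}\mu(v)-jm-\sum_{vv'\text{ edge of }Z}\bigl(\mu(v)+\mu(v')-1\bigr)=\Theta-jm .
\]

For (c), join each point of the given even set to a bead within distance $m$. Choose a forest in the bead graph, without isolated vertices, which cancels the resulting odd beads. It has at most $p$ components, and no more edges than vertices. Insert every other bead $u$ into $Z$ between $b_u$ and $b'_u$. The forest and the enlarged cycle have total length at most $\Theta$. Attaching the components and the rest of $Y$ by doubled edges brings the total to at most $\Theta+10pm\le\Theta+\zeta R$. \qed

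\section{Lamplighters over non-amenable groups}\label{sec:nonam}

In this section $B$ is one-ended and non-amenable.

\subsection{A set with many escaping lines}

\begin{lemma}\label{lem:random}
There are $\kappa>1$, $C>0$ and a random line $\omega$ with $\omega(0)=e$ such that $\mathbb P(\omega(t)=g)\le C\kappa^{-|t|}$ for all $t\in\mathbb Z$ and $g\in B$.
\end{lemma}

\begin{proof}
The ShortLex normal forms of $B$ are geodesic, are closed under taking subwords, and grow exponentially in number. Consider the subshift of bi-infinite words all of whose subwords are normal forms. By compactness, for each $m$, any subword of length $m$ lying far enough from both ends of a normal form occurs in the subshift. Hence the subshift has positive entropy.

By the variational principle it carries an ergodic measure of positive entropy. By the Shannon--McMillan--Breiman theorem (see \cite{Petersen} for both results), there are $C'$, $\kappa>1$ and a set of sequences of positive measure whose forward and backward cylinders of each length $t$ have measure at most $C'\kappa^{-t}$. Condition on this set, and read the sequence as a line through $e$. Distinct normal forms represent distinct elements, so the bound follows.
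\end{proof}

\begin{proposition}\label{prop:K}
Let $r\ge1$. There is $\eps\in(0,1)$ such that, with $\eta=\eps/(4\Delta)$, for all large $n$ there are a finite connected set $K\supseteq N_n(e)$ and lines $\beta_0,\dots,\beta_k$ with the following properties.
\begin{enumerate}
\item[(a)] A closed walk which visits all of $K$ and $j$ other vertices has length at least $\TS(K)+(1-\eta)j$.
\item[(b)] For all $i$ and $t$, the point $\beta_i(t)$ is at distance at least $\eps(n+|t|)$ from $K$ and from the other lines.
\item[(c)] We have $|\beta_0(0)|\le3n$, and each point of $\partial K$ is within $n/(8r)$ of some $\beta_i(0)$ with $i\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=\lfloor n/(30r)\rfloor$. Choose an integer $L$ with $\kappa^{L/2}\ge\Delta^3$, and then $\eps$ with $\Delta^\eps\le\kappa^{1/2}$ and $\Delta^{\eps(1+L)}\lambda^{1/(30r)}<1$. Put
\[
Q=(2Ln+1)^2\Delta^{\eps(1+L)n},\qquad\tau=\sum_{|t|>Ln}(2|t|+1)\Delta^{\eps(n+|t|)}C\kappa^{-|t|}.
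\]
Then $Q\lambda^h\to0$ and $\tau V(n)\to0$ as $n\to\infty$.

For a finite set $F$, let $u_F(v)$ be the probability that $d(v\omega(t),F)<\eps(n+|t|)$ for some $|t|\le Ln$. Then $\sum_vu_F(v)^2\le\sum_vu_F(v)\le Q|F|$. Let $F^*=\{z:\mathcal P^hu_F(z)\ge1/4\}$. This set increases with $F$, and for large $n$,
\[
|F^*|\le16\lambda^{2h}Q|F|\le\eta|F|/4 .
\]
Among finite connected sets $F\supseteq N_n(e)$, let $K$ minimize
\[
\Phi(F)=\TS(F)-(1-\eta)|F|-2|F\cap F^*| .
\]
Since $\Phi(F)\ge\eta|F|/2$ and $\Phi(N_n(e))\le2V(n)$, a minimizer exists and $|K|\le4V(n)/\eta$. Comparing $K$ with the vertex set of a closed walk gives (a). No outside neighbor of $K$ lies in $K^*$, since adding it would increase $\TS$ by at most $2$ and so decrease $\Phi$.

For large $n$ we have $|K|<V(2n)$. Choose a maximal $(2h+1)$-separated set $z_1,\dots,z_k$ of outside neighbors of $K$ with $|z_1|\le2n$, and put $z_0=z_1$. Independently for each $i\ge0$, let $\beta_i=v_i\omega_i$, where $v_i$ has law $\mathcal P^h(z_i,\cdot)$ and $\omega_i$ is an independent copy of $\omega$. Then (c) always holds.

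The probability that $d(\beta_i(t),K)<\eps(n+|t|)$ for some $t$ is at most $1/4+\tau|K|\le1/2$. Condition each line on the complementary event. For $i\ne j$, let $E_{ij}$ be the event that $d(\beta_i(t),\beta_j(t'))<\eps(n+\max\{|t|,|t'|\})$ for some $t,t'$.

Given $\beta_i$ and $\omega_j$, at most $Q$ values of $v_j$ produce this event with $|t|,|t'|\le Ln$. Also $\sum_j\mathcal P^h(z_j,v)\le2\lambda^h$ for every $v$. Before conditioning, larger parameters contribute at most $2\tau$ for each pair. Conditioning multiplies probabilities by at most $4$, so for each $i$,
\[
\sum_{j\ne i}\mathbb P(E_{ij})\le8Q\lambda^h+8k\tau\le1/8
\]
when $n$ is large. The asymmetric Lov\'asz Local Lemma \cite{MR} says that finitely many events can all be avoided if, for each of them, its probability and those of the events on which it depends sum to at most $1/4$. It applies here and gives (b).
\end{proof}

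\subsection{Schemes}

Fix $r,\eps,n,K$ and the lines as above, and put $d_i=d(\beta_0(0),\beta_i(0))$. We use two large integers $C_1,C_2$ which depend only on $\Gamma$ and are specified in the proof of Lemma \ref{lem:lower}. We take $n$ large in terms of $\Gamma$ and $r$.

Given a positive even integer $T$, let $M_0=\beta_0[0,T/2]$ and $M_j=\beta_j[-T/2,T/2]$ for $j\ge1$. The next definition models a walk through $K$ from line $0$ to line $i$, when travel along the lines is free.

\begin{definition}
For $i\ge1$, an \emph{$i$-scheme} is a connected network with vertex set $K$, together with $N$ further edges called \emph{contacts}. Each contact joins two different sets among $K,M_0,\dots,M_k$. All vertices of $K$ must have even total degree, and $M_j$ must contain an odd number of contact ends exactly when $j\in\{0,i\}$. The \emph{cost} of the scheme is its total length minus $C_2N$.
\end{definition}

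\begin{lemma}\label{lem:scheme}
The minimal cost $\phi_i$ of an $i$-scheme satisfies $|\phi_i-\TS(K)|\le d_i$. A scheme of minimal cost has $1\le N\le16\Delta d_i/(\eps n)$.
\end{lemma}

\begin{proof}
An optimal tour of $K$ and the contact $\beta_0(0)\beta_i(0)$ show that $\phi_i\le\TS(K)+d_i$. Since $C_2\le\eps n/(8\Delta)$, it suffices to prove that every $i$-scheme has length at least $\TS(K)-d_i+\eps nN/(4\Delta)$.

Replace each contact by a geodesic. For each contact end $\beta_j(t)$, add the segment of $\beta_j$ between $0$ and $t$. Add a geodesic from $\beta_0(0)$ to $\beta_i(0)$, and reduce all these edges of $\Gamma$ modulo $2$. Together with the network on $K$, they form a network with even degrees. Apply Proposition \ref{prop:K}(a) to its component containing $K$.

Distribute the term $1-\eta$ of each vertex outside $K$ as follows. A vertex $\beta_j(t)$ gives it to the edge $\beta_j(t)\beta_j(t+1)$, and any other vertex shares it equally among its edges. We find that $\TS(K)$ is at most the length of the network on $K$ plus the weight of the other edges. Here an edge of a line has weight $\eta$, an edge with an end outside $K$ and all lines has weight $1-1/(2\Delta)$, and any other edge has weight $1$. Undoing the reduction can only increase the total weight.

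Consider a contact, and let $\beta_j(t)$ be an end of it on a line with $|t|$ maximal. By Proposition \ref{prop:K}(b), at least $\eps(n+|t|)-1$ edges of its geodesic have weight at most $1-1/(2\Delta)$. The segments added for its ends weigh at most $2\eta|t|=\eps|t|/(2\Delta)$. So the contact contributes at most its length minus $\eps n/(4\Delta)$, as required.
\end{proof}

\subsection{The set of lit lamps}

Consider the $2k+1$ rays given by the positive half of $\beta_0$ and both halves of $\beta_1,\dots,\beta_k$. Apply Proposition \ref{prop:cond} to them along a sequence with $\zeta\to0$ and $\zeta R\to\infty$. Put $T=2\lfloor R/8\rfloor$ and $R'=\lfloor(1-3\zeta)R\rfloor$. The notation $o(T)$ refers to this sequence, with $K$ and the lines fixed, and we take $R$ far enough along it.

On each ray $\rho$, put an \emph{outer wire} along $\rho[T,R']$ with plain part $[T,T+C_1]\cup\{R'\}$. Let $G$ be the union of the conductor $Y$, the outer wires and the segments $\rho[R',R]$. Let $\Theta_G$ be the sum of the constant $\Theta$ of the conductor and the values of the outer wires. The conductor and the outer wires are at mutual distance at least $\zeta R$, so $G$ is $(\Theta_G,\zeta R)$-tight. The set $\Xi$ of the $2k+1$ points $\rho(T)$ lies in a $C_0$-connected subset of $G$.

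For $i\ge1$, let $c_i$ be the least length of a network which contains $G$, has odd set $\Xi\setminus\{\beta_i(T)\}$, and becomes connected when $\beta_j(T)$ is identified with $\beta_j(-T)$ for all $j\ge1$. Then $c_i=\Theta_G+o(T)$. The lower bound follows from tightness, and the upper bound from Proposition \ref{prop:cond}(c) and Lemma \ref{lem:wire}(ii). Define
\[
g_i=\lfloor\eps T/10\rfloor+\Theta_G-c_i-\phi_i=\eps T/10+o(T).
\]

For $j\ge1$, let $P_j$ be a wire along $\beta_j[-T,T]$ with plain part $[-T,-T/2]\cup[T-g_j,T]$. Let $P_0$ be a wire along $\beta_0[0,T]$ with plain part $\{0\}\cup[T/2,T]$. Write $\Theta_j$ for the value of $P_j$. Finally, put
\[
F=K\cup G\cup\bigcup_{j=0}^kP_j,\qquad\Theta^*=c_i+g_i+\phi_i+\sum_{j=0}^k\Theta_j .
\]
By the choice of $g_i$, the number $\Theta^*$ does not depend on $i$.

\begin{lemma}\label{lem:upper}
There is a constant $C_3$, depending only on $\Gamma$ and $\eps$, such that for all $1\le a,b\le k$,
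\[
\TS(\beta_a(0),\beta_b(0),F)\le\Theta^*+\frac n{4r}+C_3\frac{d_a+d_b}n .
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $\phi_a\le\phi_b$. Take an $a$-scheme of minimal cost, with $N$ contacts, and a network realizing $c_b$. Let $J$ be the sum modulo $2$ of the contact ends, the set $\Xi\setminus\{\beta_b(T)\}$, and the points $\beta_a(0)$ and $\beta_b(0)$. Each line contains an even number of points of $J$.

If $j\ne b$ and $M_j$ carries no contact, add a walk of length $\Theta_j$ through $P_j$ from $\beta_j(-T)$ to $\beta_j(T)$. On each of the remaining $O(N)$ wires, apply Lemma \ref{lem:wire}(ii) with odd set $J\cap\beta_j$. Take for $E$ the contact ends, the points of $\Xi$ and the origin of that line. The term $\ev$ equals $g_b$ on $P_b$ and vanishes elsewhere. Finally, attach $K$ to one of the wires by a doubled edge, at a cost of at most $n/(4r)+O(1)$.

The result is connected, contains $F$ and both endpoints, and has odd set $\{\beta_a(0)\}\triangle\{\beta_b(0)\}$. Its length is at most $c_b+g_b+\phi_a+\sum_j\Theta_j+n/(4r)+O(N)$, with an implied constant depending only on $\Gamma$. Now apply Lemma \ref{lem:scheme}.
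\end{proof}

\begin{lemma}\label{lem:lower}
We have $\TS(F)\ge\Theta^*$.
\end{lemma}

\begin{proof}
Let $W$ be an optimal cyclic ordering of $F$, viewed as a network. We may assume that $\len W\le\Theta^*$. The $j$-th \emph{cable} is the union of $P_j$ and the outer wires along $\beta_j$, with positions taken on $\beta_j$.

Call an edge of $W$ a \emph{contact} if it has exactly one end in $K$, or if it joins a point of a cable at a position $t$ with $|t|\le2T$ to a point outside that cable. Every other edge lies in $K$, in a cable, or in $G$. By Propositions \ref{prop:K}(b) and \ref{prop:cond}(a), every contact has length at least $\eps n/2$. Its length is at least $\eps T/4$ if it has an end in $G$, or on a cable at a position with $|t|\ge T/2$.

\medskip\noindent\emph{Step 1: a rough estimate.}
Apply Lemma \ref{lem:cut} to the edges within each cable, at the points of $\Xi$. The total cost is $O(k)=o(T)$. Apart from the contacts, the edges now split into a network on $K$, networks $W_j\supseteq P_j$, and a network $W_G\supseteq G$. Each is anchored by its contact ends and its points of $\Xi$.

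Apply Lemma \ref{lem:wire}(i) to each $W_j$, and tightness to $W_G$. The loss caused by the ends of a contact is at most half its length. If $\Upsilon$ denotes the total length of the contacts, we obtain
\[
\frac\Upsilon2+\sum_j\ev(\odd W_j)\le\frac{\eps T}{10}+o(T).
\]
Hence all contact ends lie in $K$ or at positions with $|t|<T/2$.

Call a point of $\Xi$ \emph{even} if its degree in the corresponding $W_j$ is even. The other points of $\Xi$ form $\odd W_G$. Since $|\Xi|$ is odd, there is at least one even point. Each even point contributes to $\ev$ the length of the adjacent plain interval, which is $T/2$ or $g_j$. So there is exactly one even point, and it is $\beta_i(T)$ for some $i\ge1$. Consequently $P_j$ carries an odd number of contact ends exactly when $j\in\{0,i\}$.

\medskip\noindent\emph{Step 2: the other cuts cost nothing.}
Return to the original $W$, and let $\beta_j(s)\in\Xi\setminus\{\beta_i(T)\}$. Within $C_1$ of position $s$, the cable coincides with $\beta_j$ and carries no contact end. Suppose that an edge within the cable jumps over $s$ and has an end off $\beta_j$. Straighten it. The result contains a segment $\alpha$ of $\beta_j$ from $s$ to $s'=s\pm C_1$, on the side of that end.

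Set $\alpha$ aside, and cut the remaining edges of the cable at $s$ and $s'$. In the part between the two cuts, the $C_1-1$ interior vertices have positive even degree, so this part has length at least $C_1-1$. Its two end vertices also have even degree, because $\beta_j(s)$ is not even and $\alpha$ accounts for one crossing.

Delete this part and restore $\alpha$. We obtain a connected network containing $F$, with all degrees even, of length at most $\len W+O(1)-C_1$. If $C_1$ is large enough in terms of $\Gamma$, this contradicts optimality. So every edge of the cable jumping over $s$ has both ends on $\beta_j$, and straightening it is free. We may therefore perform all the cuts of Step 1 at a total cost of $O(1)$, independently of $k$.

\medskip\noindent\emph{Step 3: the exact estimate.}
Let $N\ge1$ be the number of contacts. All implied constants in this step depend only on $\Gamma$.

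If $P_j$ carries no contact, then $W_j$ is connected with odd set $\{\beta_j(\pm T)\}$, so $\len W_j\ge\Theta_j$. Applying Lemma \ref{lem:wire}(i) to the other wires gives
\[
\sum_j\len W_j\ge g_i+\sum_j\Theta_j-O(N).
\]
After identifying $\beta_j(T)$ with $\beta_j(-T)$ for all $j\ge1$, each component of $W_G$ meets a wire $P_j$ which carries a contact, since $W$ is connected. So there are at most $2N$ components. They can be merged at cost $O(N)$, which gives $\len W_G\ge c_i-O(N)$.

The network on $K$ has at most $N$ components. Merge them, and move each contact end on a wire to a nearest point of its line. At cost $O(N)$, this turns the network on $K$ and the contacts into an $i$-scheme, whose length is at least $\phi_i+C_2N$. Summing up,
\[
\len W\ge c_i+g_i+\phi_i+\sum_j\Theta_j+C_2N-O(N).
\]
We choose $C_2$ larger than the implied constant, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:nonam}
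If $B$ is one-ended and non-amenable, then $(A\wr B,\std)$ has unbounded depth.
\end{thm}

\begin{proof}
Suppose not, and let $r$ be as in Lemma \ref{lem:push}. For large $n$, construct $K\subseteq F$ as above, and let $z,z'\in\partial K$ be given by that lemma. Choose $a,b\ge1$ such that $\beta_a(0)$ and $\beta_b(0)$ are within $n/(8r)$ of $z$ and $z'$ respectively. Since $|z|,|z'|\ge n$, we have $d_a\le5|z|$ and $d_b\le5|z'|$. By Lemmas \ref{lem:upper} and \ref{lem:lower},
\[
\frac{|z|+|z'|}{2r}\le\TS(z,z',F)-\TS(F)\le\frac n{2r}+5C_3\frac{|z|+|z'|}n\le\Bigl(\frac1{4r}+\frac{5C_3}n\Bigr)(|z|+|z'|).
\]
This is false for $n>20rC_3$.
\end{proof}

\subsection{Remarks}

Lemma \ref{lem:wire} holds in every one-ended group, and Lemma \ref{lem:random} needs only exponential growth. The spectral gap is used to build the cycle $Z$ and to bound $|F^*|$ in Proposition \ref{prop:K}. Our arguments do not cover amenable groups of superpolynomial growth, such as lattices in $\mathrm{Sol}$.

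\begin{question}\label{q}
Does $(A\wr B,S_A\cup S_B)$ have unbounded depth for every one-ended group $B$ and every finite generating set $S_B$?
\end{question}

\end{document}
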